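\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathptmx}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cGs}{{\mathbb G}}
\newcommand{\cMs}{{\mathbb M}}
\newcommand{\cPs}{{\mathbb P}}
\newcommand{\cTs}{{\mathbb T}}
\newcommand{\EO}{E_{\Omega}}
\newcommand{\dO}{\delta_{\Omega}}
\newcommand{\loglap}{L_{\Delta}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

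\title[The fractional Poisson problem via mean values]{The $s$-dependence of the fractional Poisson problem via mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_s$ solve $(-\Delta)^s u=f$ in a bounded open set $\Omega\subset\R^N$, with $u=0$ outside $\Omega$. For $\Omega$ of class $C^2$, $N\ge2$ and H\"older continuous $f$, Jarohs, Salda\~na and Weth proved that $s\mapsto u_s$ is a $C^1$-curve in $L^\infty(\Omega)$ on $(0,1)$. They identified its derivative by means of the logarithmic Laplacian and determined when this derivative is negative. We give a short proof of their theorem. The mean value formula turns the problem into a fixed point equation for an explicit contraction of $L^\infty(\Omega)$, and this contraction is analytic in $s$. No regularity estimate up to the boundary is needed. The same proof shows that $s\mapsto u_s$ is real analytic, and it covers Lipschitz sets in all dimensions.
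\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a nonempty bounded open set. We are interested in the way the solution of
\begin{equation}\label{eq:poisson}
\left\{\begin{aligned}
(-\Delta)^s u&=f &&\text{in $\Omega$,}\\
u&=0 &&\text{in $\R^N\setminus\Omega$}
\end{aligned}\right.
\end{equation}
varies with $s\in(0,1)$. The operator $(-\Delta)^s$ has the Fourier symbol $|\xi|^{2s}$ and the bilinear form
\[
\cE_s(u,v)=\frac{c_{N,s}}{2}\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,
\qquad c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)}.
\]
Write $\cH^s_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^N)$. Given $f\in L^2(\Omega)$, the \emph{weak solution} $u_s=\cGs_sf$ is the only element of $\cH^s_0(\Omega)$ with $\cE_s(u_s,\phi)=\int_\Omega f\phi\,dx$ for all $\phi\in\cH^s_0(\Omega)$. We also need right-hand sides $f\in L^\infty_{loc}(\Omega)$. For these, a \emph{bounded solution} of \eqref{eq:poisson} is a function $u\in L^\infty(\Omega)$, extended by zero, such that
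\begin{equation}\label{eq:distr}
\int_\Omega u\,(-\Delta)^s\phi\,dx=\int_\Omega f\phi\,dx\qquad\text{for all $\phi\in C_c^\infty(\Omega)$.}
\end{equation}
Bounded solutions are continuous in $\Omega$ (Lemma~\ref{lem:mean}), and pointwise statements refer to the continuous representative.

For orientation, take $f\equiv1$ and $\Omega=B_R$. Then
\begin{equation}\label{eq:torsion}
u_s(x)=\gamma_{N,s}(R^2-|x|^2)_+^s,\qquad \gamma_{N,s}=\frac{\Gamma(\frac N2)}{4^s\Gamma(1+s)\Gamma(\frac N2+s)},
\end{equation}
see \cite{G61}. The boundary behaviour of $u_s$ changes with $s$, and yet $s\mapsto u_s$ is analytic in $L^\infty(\Omega)$. Moreover, $u_s$ decreases in $s$ if $R$ is small, but not if $R$ is large.

Jarohs, Salda\~na and Weth \cite{JSW20} showed that in general sets the derivative $\partial_su_s$ and its sign are governed by the \emph{logarithmic Laplacian} of Chen and Weth \cite{CW19},
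\begin{equation}\label{eq:loglap}
\loglap h(x)=c_N\int_{\R^N}\frac{h(x)1_{B_1}(y)-h(x+y)}{|y|^N}\,dy+\rho_Nh(x).
\end{equation}
Here $c_N=\pi^{-N/2}\Gamma(\frac N2)=2/|S^{N-1}|$ and $\rho_N=2\ln2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$. The integral converges absolutely if $h\in L^1(\R^N)$ is H\"older continuous near $x$.

Our purpose is to give a simple proof of their main theorem. The only assumption we make on $\Omega$ is that, for some $\theta>0$,
\begin{equation}\label{eq:density}
|B_r(x_0)\setminus\overline\Omega|\ge\theta r^N\qquad\text{for all $x_0\in\partial\Omega$ and $0<r\le\diam\Omega$.}
\end{equation}
Bounded open sets with Lipschitz boundary, in particular those of class $C^2$, have this property. By Lebesgue's density theorem, \eqref{eq:density} implies $|\partial\Omega|=0$.

\begin{thm}\label{thm:main}
Let $N\ge1$, let $\Omega\subset\R^N$ be a bounded open set satisfying \eqref{eq:density}, and let $f\in C^\alpha(\overline\Omega)$ with $\alpha>0$. Denote by $\EO f$ the extension of $f$ by zero, and put $u_s=\cGs_sf$ and
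\begin{equation}\label{eq:w}
w_s(y)=-c_{N,s}\int_\Omega\frac{u_s(x)}{|x-y|^{N+2s}}\,dx\quad\text{for $y\notin\overline\Omega$,}\qquad w_s=0\quad\text{on $\overline\Omega$.}
\end{equation}
\begin{enumerate}
\item[(i)] The curve $(0,1)\to L^\infty(\Omega)$, $s\mapsto u_s$ is real analytic, and in particular of class $C^1$. For each $s\in(0,1)$, its derivative $v_s=\partial_su_s$ is the unique bounded solution of
\begin{equation}\label{eq:derivative}
\left\{\begin{aligned}
(-\Delta)^sv_s&=-\loglap(\EO f+w_s)&&\text{in $\Omega$,}\\
v_s&=0&&\text{in $\R^N\setminus\Omega$.}
\end{aligned}\right.
\end{equation}
\item[(ii)] Suppose that $f\ge0$ and $f\not\equiv0$. Then $v_s<0$ in $\Omega$ for every $s\in(0,1)$ if and only if $\loglap\EO f\ge0$ in $\Omega$.
\end{enumerate}
\end{thm}

For $N\ge2$ and $\Omega$ of class $C^2$, and with $C^1$ in place of analytic, this is \cite[Theorem 1.1]{JSW20}. The interpretation of \eqref{eq:derivative} does not matter: Appendix~\ref{app} shows that $v_s$ is also a pointwise solution, the Green potential of the right-hand side and, for $C^2$-sets, the weak solution. The analyticity comes from the following statement about the Green operator itself.

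\begin{thm}\label{thm:analytic}
Let $N\ge1$, and let $\Omega\subset\R^N$ be a bounded open set satisfying \eqref{eq:density}. Then $(0,1)\to\cL(L^\infty(\Omega))$, $s\mapsto\cGs_s$ is real analytic with respect to the operator norm.
\end{thm}

The idea of the proof is to apply the mean value formula, at each $x\in\Omega$, in the ball of radius $\frac12\dist(x,\partial\Omega)$. This gives
\[
u_s=\cPs_su_s+\cTs_sf
\]
with two explicit averaging operators. A fixed portion of the average $\cPs_su(x)$ is taken outside $\Omega$, where $u$ vanishes. Hence $\|\cPs_s\|<1$ and $\cGs_s=(\id-\cPs_s)^{-1}\cTs_s$, and the right-hand side is analytic in $s$. Once differentiability is known, \eqref{eq:derivative} follows by differentiating \eqref{eq:distr}. The Neumann series for $(\id-\cPs_s)^{-1}$ also supplies the uniqueness, the maximum principle and the integration by parts which are needed along the way. Beyond textbook material, the proof quotes two facts: the classical representation formula in a ball, and the Fourier symbol of $\loglap$.

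Let us compare this with earlier work. The proof in \cite{JSW20} writes $\cGs_s$ in terms of Riesz potentials and computes one-sided difference quotients. It requires weighted estimates for singular integrals near $\partial\Omega$, boundary regularity with constants independent of $s$, a separate proof that the derivative is continuous, and a weighted expansion at $s=0$. None of these is used here. Building on \cite{JSW20}, the same authors reached the endpoint $s=1$ in \cite{JSW23}, and Jarohs, Sen and Weth \cite{JSeW26} treated nonzero exterior data. The latter paper uses the Poisson formula in balls to study the limit $s\to0^+$. Burkovska and Gunzburger \cite{BG20} proved by another method that $s\mapsto u_s$ is $C^\infty$ in $L^2(\Omega)$ for smooth domains. Our argument does not give the endpoint results of \cite{JSW20,JSW23}, which are not part of Theorem~\ref{thm:main}.

For fixed $s$, the iteration of the mean value formula is not new. It is the \emph{walk on spheres} of Muller \cite{M56}, in the fractional version due to Kyprianou, Osojnik and Shardlow \cite{KOS18}. The inequality $\|\cPs_s\|<1$ is the analytic form of their geometric bound on the number of steps of the walk, and an estimate of this kind already occurs in the work of Bogdan \cite{B97}. What we add is the observation that the resulting series can be differentiated in $s$ in operator norm, and the deduction of Theorem~\ref{thm:main} from it. We are not aware of an earlier proof of Theorem~\ref{thm:analytic}.

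Section~\ref{sec:prelim} collects preliminary facts. In Section~\ref{sec:operators} we derive the series for $\cGs_s$ and its consequences for fixed $s$. Theorem~\ref{thm:analytic} is proved in Section~\ref{sec:diff}, and Theorem~\ref{thm:main} in Section~\ref{sec:completion}.

\subsection{Notation}
From now on $\Omega$ satisfies \eqref{eq:density}, and $\dO(x)=\dist(x,\partial\Omega)$. We write $B_r=B_r(0)$. Elements of $L^\infty(\Omega)$ are always extended by zero, and $\|\cdot\|_\infty$ is their norm. The space $C_b^\infty(\R^N)$ consists of the smooth functions which are bounded together with all their derivatives. We may and do assume $\alpha<1$.

\section{Preliminary estimates and identities}\label{sec:prelim}

We begin with the standard $L^\infty$-bound for weak solutions.

\begin{lemma}\label{lem:bound}
For $f\in L^\infty(\Omega)$ we have $\|\cGs_sf\|_\infty\le m_s^{-1}\|f\|_\infty$, where $m_s>0$ and $m_s\to1$ as $s\to0^+$. In particular, $\cGs_sf$ is a bounded solution of \eqref{eq:poisson}.
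\end{lemma}

\begin{proof}
Let $d=\diam\Omega$ and
\[
m_s=c_{N,s}\int_{|z|>d}|z|^{-N-2s}\,dz=\frac{4^s\Gamma(\frac N2+s)}{\Gamma(\frac N2)\Gamma(1-s)}\,d^{-2s}.
\]
Put $u=\cGs_sf$, $M=m_s^{-1}\|f\|_\infty$ and $\phi=(u-M)_+\in\cH^s_0(\Omega)$. The integrand of $\cE_s(u,\phi)$ is nonnegative. Keeping only the pairs with $|x-y|>d$, of which at most one point lies in $\Omega$, we get
\[
m_s\int_\Omega u\phi\,dx\le\cE_s(u,\phi)=\int_\Omega f\phi\,dx\le m_sM\int_\Omega\phi\,dx.
\]
Thus $\int_\Omega\phi^2\,dx\le0$, that is, $u\le M$. The same applies to $-u$.
\end{proof}

Next we recall the Poisson kernel and the Green function of $B_1$ with pole at the origin:
\begin{align*}
p_s(z)&=\frac{c_N\sin(\pi s)}{\pi}\,|z|^{-N}(|z|^2-1)^{-s}&&\text{for $|z|>1$,}\\
q_s(z)&=\frac{c_N}{4^s\Gamma(s)^2}\,|z|^{2s-N}\int_0^{|z|^{-2}-1}\frac{t^{s-1}}{(1+t)^{N/2}}\,dt&&\text{for $0<|z|<1$.}
\end{align*}
Both are set equal to zero elsewhere. They satisfy $\int p_s\,dz=1$ and $\int q_s\,dz=\gamma_{N,s}$, and
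\begin{equation}\label{eq:riesz}
u(x)=\int_{\R^N}p_s(z)u(x+rz)\,dz+r^{2s}\int_{B_1}q_s(z)[(-\Delta)^su](x+rz)\,dz
\end{equation}
for all $u\in C_b^\infty(\R^N)$, $x\in\R^N$ and $r>0$. These formulas are due to M.~Riesz \cite{R38} and to Blumenthal, Getoor and Ray \cite{BGR61}. An elementary proof for all $N\ge1$ is given in \cite[Theorems 2.10, 3.1 and 3.2]{B16}.

Finally, we need two properties of $\loglap$.

\begin{lemma}\label{lem:loglap}
Let $\phi\in C_c^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] We have $\loglap\phi\in C_b^\infty(\R^N)$, and $\frac{d}{ds}(-\Delta)^s\phi=(-\Delta)^s\loglap\phi$ in $L^2(\R^N)$ for $s\in[0,1)$, where $(-\Delta)^0=\id$.
\item[(ii)] If $h\in L^1(\R^N)$ is locally H\"older continuous in $\Omega$, then $\loglap h$ is continuous in $\Omega$ and $\int_{\R^N}h\,\loglap\phi\,dx=\int_\Omega\phi\,\loglap h\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \cite[Theorem 1.1]{CW19}, the Fourier transform of $\loglap\phi$ is $2\ln|\xi|\,\hat\phi(\xi)$. Since $\hat\phi$ is a Schwartz function, $\loglap\phi$ lies in $H^m(\R^N)$ for every $m$. The formula for the derivative follows from $\partial_s|\xi|^{2s}=2|\xi|^{2s}\ln|\xi|$, by Plancherel's theorem and dominated convergence.

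(ii) Removing $B_\eps$ from the integral in \eqref{eq:loglap} gives
\[
L^\eps h=(\rho_N-2\ln\eps)h-c_N\bigl(1_{\R^N\setminus B_\eps}|\cdot|^{-N}\bigr)*h,\qquad 0<\eps<1.
\]
The kernel is bounded and even, so $L^\eps h$ is continuous in $\Omega$ and $\int hL^\eps\phi\,dx=\int\phi L^\eps h\,dx$. As $\eps\to0$, we have $L^\eps h\to\loglap h$ locally uniformly in $\Omega$ and $L^\eps\phi\to\loglap\phi$ uniformly in $\R^N$.
\end{proof}

\section{The solution map and the mean value operators}\label{sec:operators}

In this section $s\in(0,1)$ is fixed. For $k\in L^1(\R^N)$ and $u\in L^\infty(\Omega)$, define
\[
\cMs_ku(x)=\int_{\R^N}k(z)\,u(x+r_xz)\,dz\qquad\text{for $x\in\Omega$, where $r_x=\tfrac12\dO(x)$.}
\]
The map $k\mapsto\cMs_k$ is linear, and $\|\cMs_k\|\le\|k\|_{L^1}$ in $\cL(L^\infty(\Omega))$. We set
\begin{equation}\label{eq:PT}
\cPs_s=\cMs_{p_s}\qquad\text{and}\qquad\cTs_s=(\dO/2)^{2s}\,\cMs_{q_s}.
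\end{equation}
Both operators have nonnegative kernels. Since $\cTs_sg(x)$ only involves the values of $g$ in $B_{r_x}(x)$, it is defined for all $g\in L^\infty_{loc}(\Omega)$.

\begin{lemma}\label{lem:mean}
Let $u$ be a bounded solution of \eqref{eq:poisson} with right-hand side $g\in L^\infty_{loc}(\Omega)$. Then $u$ is continuous in $\Omega$, and $u=\cPs_su+\cTs_sg$ at every point of $\Omega$.
\end{lemma}

\begin{proof}
For $r>0$ and $x\in\Omega_r:=\{x\in\Omega:\dO(x)>r\}$, let
\[
U_r(x)=\int_{\R^N}p_s(z)u(x+rz)\,dz+r^{2s}\int_{B_1}q_s(z)g(x+rz)\,dz.
\]
Locally, each term is the convolution of an integrable and a bounded function, so $U_r$ is continuous. Let $\eta_\eps$ be a standard mollifier supported in $\overline{B_\eps}$. Then $\eta_\eps*u\in C_b^\infty(\R^N)$, and $(-\Delta)^s(\eta_\eps*u)=\eta_\eps*g$ in $\Omega_\eps$ by \eqref{eq:distr}. Hence \eqref{eq:riesz} gives $\eta_\eps*u=\eta_\eps*U_r$ in $\Omega_{r+\eps}$, and $u=U_r$ a.e.\ in $\Omega_r$ follows as $\eps\to0$. Thus $u$ has a continuous representative in $\Omega$, which equals $U_r$ everywhere in $\Omega_r$ for each $r$. At the point $x$, choose $r=r_x$.
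\end{proof}

\begin{lemma}\label{lem:contraction}
We have $\|\cPs_s\|<1$ in $\cL(L^\infty(\Omega))$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and choose $x_0\in\partial\Omega$ with $|x-x_0|=2r_x$. Since $B_{2r_x}(x_0)\subset B_{4r_x}(x)$, condition \eqref{eq:density} shows that the set $Z=\{z\in B_4:x+r_xz\notin\Omega\}$ has measure at least $2^N\theta$. On $Z$ we have $2\le|z|<4$, so that $p_s(z)\ge p_s(4e_1)>0$. As $u(x+r_xz)=0$ for $z\in Z$ and $\int p_s\,dz=1$, we conclude that
\[
|\cPs_su(x)|\le\bigl(1-2^N\theta\,p_s(4e_1)\bigr)\|u\|_\infty.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:bound}, \ref{lem:mean} and~\ref{lem:contraction} together give the key formula
\begin{equation}\label{eq:key}
\cGs_s=(\id-\cPs_s)^{-1}\cTs_s\qquad\text{on $L^\infty(\Omega)$.}
\end{equation}
The same reasoning applies to right-hand sides which are unbounded near $\partial\Omega$.

\begin{prop}\label{prop:series}
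Let $u$ be a bounded solution of \eqref{eq:poisson} with right-hand side $g\in L^\infty_{loc}(\Omega)$.
\begin{enumerate}
\item[(i)] The function $\cTs_sg$ is bounded, and $u=\sum_{j\ge0}\cPs_s^j\cTs_sg$ uniformly in $\Omega$. In particular, $u$ is the only bounded solution.
\item[(ii)] If $g\ge0$ in $\Omega$, then $u\ge0$ in $\Omega$. If $g>0$ in $\Omega$, then $u>0$ in $\Omega$.
\item[(iii)] If $g$ is bounded from below and $g_n=\min\{g,n\}$, then $\cGs_sg_n$ increases to $u$ pointwise. Moreover,
\[
\int_\Omega fu\,dx=\int_\Omega g\,\cGs_sf\,dx\qquad\text{for all nonnegative $f\in L^\infty(\Omega)$.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mean} we have $\cTs_sg=(\id-\cPs_s)u$, so (i) follows from Lemma~\ref{lem:contraction}. If $g\ge0$, the series shows that $u\ge\cTs_sg$, which gives (ii). In (iii), monotone convergence yields
\[
\cGs_sg_n-\cGs_sg_1=\sum_{j\ge0}\cPs_s^j\cTs_s(g_n-g_1)\ \nearrow\ \sum_{j\ge0}\cPs_s^j\cTs_s(g-g_1)=u-\cGs_sg_1.
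\]
Moreover, $\int_\Omega f\,\cGs_sg_n\,dx=\cE_s(\cGs_sf,\cGs_sg_n)=\int_\Omega g_n\,\cGs_sf\,dx$. Since $\cGs_sf\ge0$ by (ii), monotone convergence applies to both sides.
\end{proof}

We deduce that $(-\Delta)^su_s=\EO f+w_s$ in the whole space, with no singular part on $\partial\Omega$. For Lipschitz sets this is a known consequence of the Poisson representation, see \cite{B97}. Here it follows from Proposition~\ref{prop:series}.

\begin{lemma}\label{lem:parts}
Let $f\in L^\infty(\Omega)$ and $u_s=\cGs_sf$, and define $w_s$ by \eqref{eq:w}. Then $w_s\in L^1(\R^N)$ and
\[
\int_\Omega u_s\,(-\Delta)^s\psi\,dx=\int_{\R^N}(\EO f+w_s)\psi\,dx\qquad\text{for all $\psi\in C_b^\infty(\R^N)$.}
\]
\end{lemma}

\begin{proof}
By linearity we may assume $f\ge0$, so that $u_s\ge0$ and $w_s\le0$. Suppose first that $\psi\ge0$, and let
\[
k(x)=c_{N,s}\int_{\R^N\setminus\Omega}\frac{\psi(y)}{|x-y|^{N+2s}}\,dy,\qquad x\in\Omega.
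\]
This function is nonnegative and locally bounded. For $\phi\in C_c^\infty(\Omega)$ and $y\notin\Omega$ we have $(-\Delta)^s\phi(y)=-c_{N,s}\int_\Omega\phi(x)|x-y|^{-N-2s}\,dx$. Therefore
\[
\int_\Omega\psi\,(-\Delta)^s\phi\,dx=\int_{\R^N}\psi\,(-\Delta)^s\phi\,dx+\int_\Omega k\phi\,dx=\int_\Omega\bigl((-\Delta)^s\psi+k\bigr)\phi\,dx.
\]
So $1_\Omega\psi$ is a bounded solution with right-hand side $(-\Delta)^s\psi+k$, which is bounded from below. Proposition~\ref{prop:series}(iii), Tonelli's theorem and $|\partial\Omega|=0$ now give
\[
\int_\Omega f\psi\,dx=\int_\Omega u_s\,(-\Delta)^s\psi\,dx+\int_\Omega u_sk\,dx=\int_\Omega u_s\,(-\Delta)^s\psi\,dx-\int_{\R^N}w_s\psi\,dy.
\]
The choice $\psi\equiv1$ shows that $\|w_s\|_{L^1}=\int_\Omega f\,dx<\infty$. A general $\psi$ is the difference of the nonnegative functions $\psi+c$ and $c$, for a large constant $c$.
\end{proof}

\section{Differentiability of the solution map in \texorpdfstring{$(0,1)$}{(0,1)}}\label{sec:diff}

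\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
For fixed $z$ and $x$, the expressions $p_s(z)$, $q_s(z)$ and $r_x^{2s}$ are holomorphic functions of $s$ in the strip $0<\operatorname{Re}s<1$. With $\sigma=\operatorname{Re}s$, taking absolute values in their definitions gives
\[
\|p_s\|_{L^1}=\frac{|\sin\pi s|}{\sin\pi\sigma},\qquad
\|q_s\|_{L^1}\le\frac{\Gamma(\sigma)^2}{|\Gamma(s)|^2}\,\gamma_{N,\sigma},\qquad
\|(\dO/2)^{2s}\|_\infty\le(\diam\Omega)^{2\sigma}.
\]
These bounds are locally uniform in the strip. Let $s_0\in(0,1)$ and $0<\rho<\min\{s_0,1-s_0\}$. By Cauchy's integral formula on the circle $|s-s_0|=\rho$, the $n$-th Taylor coefficients at $s_0$ of the three functions have norm at most $C\rho^{-n}$ in $L^1(\R^N)$, $L^1(\R^N)$ and $L^\infty(\Omega)$, respectively. So the Taylor series converge in these spaces for $|s-s_0|<\rho$.

In view of \eqref{eq:PT} and $\|\cMs_k\|\le\|k\|_{L^1}$, the maps $s\mapsto\cPs_s$ and $s\mapsto\cTs_s$ are real analytic from $(0,1)$ to $\cL(L^\infty(\Omega))$. Inversion is analytic on the open set of invertible operators. Hence \eqref{eq:key} proves the theorem.
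\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The curve $s\mapsto u_s$ is analytic by Theorem~\ref{thm:analytic}. By Lemma~\ref{lem:parts}, the function $\EO f+w_s$ is integrable, and it equals $f$ in $\Omega$. So the right-hand side of \eqref{eq:derivative} is continuous in $\Omega$ by Lemma~\ref{lem:loglap}(ii).

Let $\phi\in C_c^\infty(\Omega)$. We differentiate the identity $\int_\Omega u_s(-\Delta)^s\phi\,dx=\int_\Omega f\phi\,dx$ with respect to $s$. Using Lemma~\ref{lem:loglap}(i), then Lemma~\ref{lem:parts} with $\psi=\loglap\phi$, and then Lemma~\ref{lem:loglap}(ii), we obtain
\begin{align*}
\int_\Omega v_s\,(-\Delta)^s\phi\,dx&=-\int_\Omega u_s\,(-\Delta)^s\loglap\phi\,dx\\
&=-\int_{\R^N}(\EO f+w_s)\,\loglap\phi\,dx=-\int_\Omega\phi\,\loglap(\EO f+w_s)\,dx.
\end{align*}
Thus $v_s$ is a bounded solution of \eqref{eq:derivative}. It is the only one by Proposition~\ref{prop:series}(i).

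(ii) We have $u_s\ge0$ and $u_s\not\equiv0$, so $w_s<0$ in $\R^N\setminus\overline\Omega$. Since $w_s$ vanishes on $\overline\Omega$, it follows from \eqref{eq:loglap} that
\begin{equation}\label{eq:Lw}
\loglap w_s(x)=-c_N\int_{\R^N\setminus\overline\Omega}\frac{w_s(y)}{|x-y|^N}\,dy>0\qquad\text{for $x\in\Omega$.}
\end{equation}
If $\loglap\EO f\ge0$ in $\Omega$, the right-hand side of \eqref{eq:derivative} is therefore negative, and $v_s<0$ in $\Omega$ by Proposition~\ref{prop:series}(ii).

Conversely, assume that $v_s<0$ for all $s$. For $\phi\in C_c^\infty(\Omega)$, \eqref{eq:distr} gives
\begin{equation}\label{eq:zero}
\frac1s\int_\Omega(f-u_s)\phi\,dx=\int_\Omega u_s\,\frac{(-\Delta)^s\phi-\phi}{s}\,dx.
\end{equation}
As $s\to0^+$, the functions $u_s$ stay bounded by Lemma~\ref{lem:bound}, and the last quotient tends to $\loglap\phi$ in $L^2$ by Lemma~\ref{lem:loglap}(i). So \eqref{eq:zero} stays bounded for each $\phi$, which implies $u_s\rightharpoonup f$ weakly in $L^2(\Omega)$. Consequently, \eqref{eq:zero} converges to
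\[
\int_\Omega f\,\loglap\phi\,dx=\int_\Omega\phi\,\loglap\EO f\,dx.
\]
If $\phi\ge0$, then $s\mapsto\int_\Omega u_s\phi\,dx$ is nonincreasing and tends to $\int_\Omega f\phi\,dx$ as $s\to0^+$. Hence \eqref{eq:zero} is nonnegative, and so is its limit. As $\loglap\EO f$ is continuous in $\Omega$, it is nonnegative there.
\end{proof}

\appendix

\section{On the notion of solution}\label{app}

The proofs of both theorems are complete. Here we check that $v_s$ also solves \eqref{eq:derivative} in the other senses used in \cite{JSW20,JSW23}. For this we quote two regularity results, both for a fixed value of $s$.
\begin{enumerate}
\item[(R1)] If $u\in L^\infty(\R^N)$ satisfies $(-\Delta)^su=g$ in $\Omega$ in the sense of distributions and $g$ is locally H\"older continuous, then $u$ is locally of class $C^{2s+\beta}$ in $\Omega$ for some $\beta>0$, and the equation holds pointwise. See \cite[Section 2]{S07} and \cite[Section 2]{RS14}.
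\item[(R2)] If $\Omega$ is of class $C^2$ and $f\in L^\infty(\Omega)$, then $|\cGs_sf|\le C\dO^s$ in $\Omega$. See \cite[Proposition 1.1]{RS14}.
\end{enumerate}

\begin{prop}
In the setting of Theorem~\ref{thm:main}, let $s\in(0,1)$ and $g=\loglap(\EO f+w_s)$ in $\Omega$.
\begin{enumerate}
\item[(i)] The equation in \eqref{eq:derivative} holds at every point of $\Omega$.
\item[(ii)] We have $v_s=-\int_\Omega G_s(\cdot,y)g(y)\,dy$, where $G_s\ge0$ is the Green function of $\Omega$.
\item[(iii)] If $\Omega$ is of class $C^2$, then $v_s\in\cH^s_0(\Omega)$ and $\cE_s(v_s,\phi)=-\int_\Omega g\phi\,dx$ for all $\phi\in\cH^s_0(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given a ball $B\Subset\Omega$, write $\EO f+w_s=h_1+h_2$, where $h_1\in C_c^\alpha(\Omega)$ and $h_2\in L^1(\R^N)$ vanishes in $B$. Then $\loglap h_2$ is smooth in $B$. For $|e|\le1$, \eqref{eq:loglap} gives
\[
|\loglap h_1(x+e)-\loglap h_1(x)|\le C\int_{B_1}\frac{\min\{|y|,|e|\}^\alpha}{|y|^N}\,dy+C|e|^\alpha\le C|e|^{\alpha/2}.
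\]
So (R1) applies.

(ii) By splitting $f$ into its positive and negative parts, we may assume $f\ge0$, here and in (iii). Then $\EO f(x)-\EO f(x+y)\ge-C|y|^\alpha$ for $x\in\Omega$ and $y\in\R^N$, so $\loglap\EO f\ge-C$ in $\Omega$. Also $\loglap w_s\ge0$, as in \eqref{eq:Lw}. Thus $g$ is bounded from below. By Proposition~\ref{prop:series}(iii), the functions $V_n=\cGs_sg_n$ with $g_n=\min\{g,n\}$ increase to $-v_s$, and monotone convergence gives the claim.

(iii) For $x\in\Omega$ and $y\notin\overline\Omega$, both $\dO(x)$ and $\dO(y)$ are at most $|x-y|$. Hence (R2) and \eqref{eq:w} yield $|w_s|\le C\dO^{-s}$. Together with $w_s\in L^1(\R^N)$, this gives
\[
\int_\Omega|\loglap w_s|\,dx\le C\int_{\R^N\setminus\overline\Omega}|w_s(y)|\Bigl(1+\ln_+\frac1{\dO(y)}\Bigr)\,dy<\infty.
\]
Moreover, $|\loglap\EO f|\le C(1+|\ln\dO|)$ in $\Omega$ by \eqref{eq:loglap}. So $g\in L^1(\Omega)$. Since $V_1\le V_n\le-v_s$, the energies $\cE_s(V_n,V_n)=\int_\Omega g_nV_n\,dx$ are bounded, and therefore $V_n\rightharpoonup-v_s$ in $\cH^s_0(\Omega)$. For nonnegative $\phi\in\cH^s_0(\Omega)$, we pass to the limit in $\cE_s(V_n,\phi)=\int_\Omega g_n\phi\,dx$ by monotone convergence. A general $\phi$ is the difference of two such functions.
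\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR61}
R.~M.~Blumenthal, R.~K.~Getoor, and D.~B.~Ray.
\newblock On the distribution of first hits for the symmetric stable processes.
\newblock {\em Trans. Amer. Math. Soc.}, 99:540--554, 1961.

\bibitem{B97}
K.~Bogdan.
\newblock The boundary Harnack principle for the fractional Laplacian.
\newblock {\em Studia Math.}, 123(1):43--80, 1997.

\bibitem{B16}
C.~Bucur.
\newblock Some observations on the Green function for the ball in the fractional Laplace framework.
\newblock {\em Commun. Pure Appl. Anal.}, 15(2):657--699, 2016.

\bibitem{BG20}
O.~Burkovska and M.~Gunzburger.
\newblock Affine approximation of parametrized kernels and model order reduction for nonlocal and fractional Laplace models.
\newblock {\em SIAM J. Numer. Anal.}, 58(3):1469--1494, 2020.

\bibitem{CW19}
H.~Chen and T.~Weth.
\newblock The Dirichlet problem for the logarithmic Laplacian.
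\newblock {\em Comm. Partial Differential Equations}, 44(11):1100--1139, 2019.

\bibitem{G61}
R.~K.~Getoor.
\newblock First passage times for symmetric stable processes in space.
\newblock {\em Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{JSW20}
S.~Jarohs, A.~Salda\~na, and T.~Weth.
\newblock A new look at the fractional Poisson problem via the logarithmic Laplacian.
\newblock {\em J. Funct. Anal.}, 279(11):108732, 2020. arXiv:1910.12297.

\bibitem{JSW23}
S.~Jarohs, A.~Salda\~na, and T.~Weth.
\newblock Differentiability of the nonlocal-to-local transition in fractional Poisson problems.
\newblock arXiv:2311.18476, 2023.

\bibitem{JSeW26}
S.~Jarohs, A.~Sen, and T.~Weth.
\newblock $s$-harmonic functions in the small order limit.
\newblock arXiv:2605.06102, 2026.

\bibitem{KOS18}
A.~E.~Kyprianou, A.~Osojnik, and T.~Shardlow.
\newblock Unbiased `walk-on-spheres' Monte Carlo methods for the fractional Laplacian.
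\newblock {\em IMA J. Numer. Anal.}, 38(3):1550--1578, 2018.

\bibitem{M56}
M.~E.~Muller.
\newblock Some continuous Monte Carlo methods for the Dirichlet problem.
\newblock {\em Ann. Math. Statist.}, 27:569--589, 1956.

\bibitem{R38}
M.~Riesz.
\newblock Int\'egrales de Riemann--Liouville et potentiels.
\newblock {\em Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem{RS14}
X.~Ros-Oton and J.~Serra.
\newblock The Dirichlet problem for the fractional Laplacian: regularity up to the boundary.
\newblock {\em J. Math. Pures Appl. (9)}, 101(3):275--302, 2014.

\bibitem{S07}
L.~Silvestre.
\newblock Regularity of the obstacle problem for a fractional power of the Laplace operator.
\newblock {\em Comm. Pure Appl. Math.}, 60(1):67--112, 2007.

\end{thebibliography}

\end{document}
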